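\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\del}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\ub}{\underline u}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\tphi}{\widetilde\phi}
\newcommand{\cphi}{\check\phi}
\newcommand{\tU}{\widetilde U}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dd}{\mathfrak d}
\newcommand{\Kcal}{\mathcal K}
\newcommand{\Ecal}{\mathcal E}
\newcommand{\Ncal}{\mathcal N}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\Rcal}{\mathcal R}
\newcommand{\Ocal}{\mathcal O}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\re}{Re}
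\DeclareMathOperator{\im}{Im}

\begin{document}
\title{\bf\Large Decay and scattering for the Dirac--Klein-Gordon system\\ in one space dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the long time behaviour of solutions of the Dirac--Klein-Gordon system in $1+1$ dimensions, for a massive scalar field and a Dirac field of arbitrary mass $M\ge0$. The data are compactly supported, and are either small or close to arbitrarily large data of Chadam--Glassey type. The solutions decay at the linear rates and the scalar field scatters linearly. The spinor scatters linearly when $M=0$, and up to an explicit logarithmic phase when $M>0$. No condition is placed on the ratio of the masses. The proof combines the structure of the Lorentz scalar $\psi^*\gamma^0\psi$ on hyperboloids with a weighted top order energy, which controls the passage of high frequencies through the resonances of the system.
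\end{abstract}

\section{Introduction}
This paper concerns the Dirac--Klein-Gordon system (DKG) in one space dimension (1D). The unknowns are a spinor $\psi=(\psi^1,\psi^2):\RR^{1+1}\to\CC^2$ of mass $M\ge0$ and a real scalar field $v$, whose positive mass is scaled to $1$. They solve
\begin{equation}\label{eq:DKG}
-i\gamma^\mu\del_\mu\psi+M\psi=v\psi,\qquad -\Box v+v=\psi^*\gamma^0\psi,
\end{equation}
where $\Box=-\del_t^2+\del_x^2$. We use the matrices
\[
\gamma^0=\beta=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\gamma^1=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
\alpha=\gamma^0\gamma^1=\begin{pmatrix}1&0\\0&-1\end{pmatrix}.
\]
Fix $t_0\ge2$. Data $\mathbf d=(\psi_0,v_0,v_1)=(\psi,v,\del_tv)(t_0)$ are called \emph{admissible} if they are smooth and supported in $|x|\le t_0-1$. Since $t_0$ is arbitrary, this allows any compact support. We write
\[
\|\mathbf d\|_N=\|\psi_0\|_{H^N}+\|v_0\|_{H^{N+1}}+\|v_1\|_{H^N}.
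\]
Admissible data give a global smooth solution, see Section \ref{sec:notation}. The question is how it behaves as $t\to\infty$.

We single out the following condition, due to Chadam and Glassey \cite{CG}:
\[
\textbf{(CG)}\qquad \psi_0^1\in e^{i\theta}\RR\ \text{ and }\ \psi_0^2\in ie^{i\theta}\RR\quad\text{everywhere, for some constant }\theta\in\RR .
\]
It is preserved by the Dirac equation for any real $v$, and it gives $\psi^*\gamma^0\psi\equiv0$. It does not restrict the size of $\psi_0$, and it says nothing about $(v_0,v_1)$. In particular it holds when $\psi_0=0$.

\subsection{Main results}
\begin{theorem}\label{thm:1}
Let $M=0$ and let $\mathbf d^\circ$ be admissible data satisfying \textbf{(CG)}. There exist $N_0\in\mathbb N$ and $\delta_0,C>0$ such that, for all admissible $\mathbf d$ with $\|\mathbf d-\mathbf d^\circ\|_{N_0}\le\delta_0$, the solution of \eqref{eq:DKG} satisfies, for $t\ge t_0$,
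\[
|\psi^1|\le C\langle t-x\rangle^{-3/2},\qquad|\psi^2|\le C\langle t+x\rangle^{-3/2},\qquad |v|\le Ct^{-1/2}.
\]
Moreover there are a free massless Dirac field $\psi^+$ and a free Klein-Gordon field $v^+$ with
\begin{align}
\|(\psi-\psi^+)(t)\|_{L^2}&\le Ct^{-1/4},\label{eq:scatD}\\
\|(v-v^+)(t)\|_{H^1}+\|\del_t(v-v^+)(t)\|_{L^2}&\le Ct^{-1/4}.\label{eq:scatKG}
\end{align}
If $\mathbf d^\circ=0$, then $C$ can be replaced by $C\|\mathbf d\|_{N_0}$ throughout.
\end{theorem}

\begin{theorem}\label{thm:2}
Let $M>0$ and let $\mathbf d^\circ$ be admissible data satisfying \textbf{(CG)}. There exist $N_0\in\mathbb N$ and $\delta_0,C>0$ such that, for all admissible $\mathbf d$ with $\|\mathbf d-\mathbf d^\circ\|_{N_0}\le\delta_0$, the solution of \eqref{eq:DKG} satisfies, for $t\ge t_0$,
\[
|\psi|+|v|\le Ct^{-1/2},
\]
and \eqref{eq:scatKG} holds for a free Klein-Gordon field $v^+$. Moreover there is a continuous $\phi_\infty:\RR\to\CC^2$ with $|\phi_\infty(y)|\le Ce^{-2|y|}$ such that, for $t=s\cosh y\ge t_0$ and $x=s\sinh y$ with $|x|\le t-1$,
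\begin{equation}\label{eq:modscat}
\Big|\psi(t,x)-s^{-1/2}e^{y\alpha/2}\,e^{-i(Ms-S_\infty(y)\log s)\beta}\,\phi_\infty(y)\Big|\le Ct^{-3/4},
\qquad S_\infty=\phi_\infty^*\beta\phi_\infty .
\end{equation}
If $\mathbf d^\circ=0$, then $C$ can be replaced by $C\|\mathbf d\|_{N_0}$ throughout.
\end{theorem}

\begin{remark}
The case $\mathbf d^\circ=0$ is the \textbf{asymptotic stability of the vacuum for every $M\ge0$}. This includes the resonant mass $M=1/2$, and the range $M<1/2$ in which the scalar particle can decay into a pair. The rate $t^{-1/2}$ is that of a free massive field, while a nonzero massless spinor on the line does not decay at all. To our knowledge these are the first decay and scattering results for an open set of data for the 1D DKG system.
\end{remark}

\begin{remark}
The theorems also cover \textbf{large data}: both fields may be large, and in particular any admissible scalar data can be combined with a small spinor. The rates of convergence are uniform in $\mathbf d$. Together with continuous dependence on bounded time intervals, this shows that $\psi^+$, $v^+$ and $\phi_\infty$ tend to those of $\mathbf d^\circ$ as $\mathbf d\to\mathbf d^\circ$.
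\end{remark}

\begin{remark}
We do not treat non-compactly supported data, a massless scalar field, or large data far from \textbf{(CG)}. The integer $N_0$ is large and depends on $M$ and $\mathbf d^\circ$. No attempt is made to optimise it.
\end{remark}

\subsection{Previous work on the DKG system}
\noindent\textbf{One space dimension.} Global existence for large data goes back to Chadam \cite{Chadam} and Chadam--Glassey \cite{CG}. It was extended to the charge class by Bournaveas \cite{Bournaveas}, and below it by Selberg \cite{Selberg} and Candy \cite{Candy}; see \cite{MNT} for the local theory. These arguments rest on conservation of charge. The bounds they give grow with time, and do not describe the solution as $t\to\infty$.

\medskip\noindent\textbf{Two and three space dimensions.} In 3D, scattering of small solutions is known in many settings, see for example \cite{Bachelot,BH}, and \cite{Borges} for modified scattering with a massless scalar field. Candy and Herr \cite{CH} obtained large scattering solutions by perturbing the analogue of \textbf{(CG)}. In 2D, Dong and Wyatt \cite{DW} proved asymptotic stability for a massless spinor and a massive scalar field, with compactly supported data. That paper is the closest to ours in method. The support assumption was removed in \cite{DLMY}, and the case of two positive masses is studied in \cite{BB}.

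\subsection{Main difficulties}
On a hyperboloid $t^2-x^2=s^2$, the quadratic terms of the 1D system have size $s^{-1/2}$ relative to the energy. A direct energy estimate therefore allows growth like $\exp(C\sqrt s)$. In 2D, nonlinear transformations are needed in \cite{DW} only below top order, where they may lose a derivative. In 1D they are needed at top order too.

A transformation without loss, in the manner of Shatah \cite{Shatah}, requires division by the resonance functions
\[
\sqrt{1+\xi^2}\pm\sqrt{M^2+\xi^2}\pm M,\qquad 2\sqrt{M^2+\xi^2}\pm1 .
\]
Some of these have simple zeros when $M<1/2$, and a double zero when $M=1/2$. When $M=0$, one of them also tends to zero at infinity. Finally, for large data there is no small amplitude with which to absorb errors.

\subsection{Key ingredients}
We start from the main idea of Dong and Wyatt \cite{DW}: on hyperboloids, $\psi^*\gamma^0\psi$ behaves like a product of Klein-Gordon fields even if $\psi$ is massless, and the remaining slow terms can be removed by transforming both unknowns. In 1D this takes the form $\psi^*\gamma^0\psi=s^{-1}\phi^*\beta\phi$, where $\phi$ is the spinor in the rest frame of the hyperboloid. Moreover $\phi^*\beta\phi$ does not oscillate in $s$, whatever $M$ and $v$ are (Lemma \ref{lem:hidden}). This gives two transformations which are valid for all masses, modelled on those of Types 1 and 3 in \cite{DW}. The first of these goes back to Tsutsumi \cite{Tsutsumi}.

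The new ingredient is the top order estimate. A wave of frequency $k$ in $y$ has physical frequency $\xi=k/s$. It therefore crosses each nonzero resonant frequency just once, as in a Landau--Zener transition. We switch off the normal form within distance about $s^{-1/2}$ of the resonances, and absorb the errors by a decreasing Fourier weight. The degeneracy at $M=1/2$ is compensated by the structure of $\phi^*\beta\phi$. The degeneracy at $M=0$ is compensated by the fact that the spinor lives near the light cone, where $v$ is small. The use of a decreasing weight follows Alinhac \cite{Alinhac} and, in frequency space, Bedrossian--Masmoudi \cite{BM}. Normal forms for the top order energy are in the spirit of \cite{AD,HITW}.

The resulting energy grows like a power of $s$ which is small compared with the number of derivatives, and interpolation then recovers the sharp low order bounds. The only small parameter in this argument is the inverse of the starting time, which is why large data are allowed.

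\subsection{Related literature in one dimension}
The hyperboloidal method is due to Klainerman \cite{Klainerman}; see \cite{LM} for coupled systems and \cite{DLW} for spinors. For a single Klein-Gordon equation on the line we refer to \cite{Delort,LS,HN}, and for cubic systems with several masses to \cite{Sunagawa}. Candy and Lindblad \cite{CL} proved modified scattering for the cubic Dirac equation, using the same coordinates and rescaled spinor as below. Wave--Klein-Gordon systems on the line with null conditions are treated in \cite{Ma,Zhao}.

\medskip\noindent\textbf{Outline.} Section \ref{sec:pre} collects notation and multiplier estimates. Section \ref{sec:hidden} contains the algebraic structure of the system. Section \ref{sec:proof} gives the bootstrap argument for all $M\geq0$ and proves Theorem \ref{thm:1}. The asymptotics in Theorem \ref{thm:2} are derived in Appendix \ref{app}.

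\section{Preliminaries}\label{sec:pre}
\subsection{Basic notation}\label{sec:notation}
The Dirac equation reads $(\del_t+\alpha\del_x)\psi=i(v-M)\beta\psi$. We recall why solutions are global. The charge $\|\psi(t)\|_{L^2}^2$ is conserved and the 1D Klein-Gordon kernel is bounded, so $v$ is bounded on bounded time intervals. Integration along characteristics then bounds $\psi$, and the smooth solution continues.

The solution is supported in $\Kcal=\{t\ge t_0,\ |x|\le t-1\}$. We put
\[
t=s\cosh y,\qquad x=s\sinh y,\qquad u=t-x=se^{-y},\qquad \ub=t+x=se^{y}.
\]
In $\Kcal$ we have $u,\ub\ge1$ and $t/s\le e^{|y|}\le s$. Each set $\Kcal\cap\{s\le s_0\}$ is compact. Norms are taken in $y\in\RR$ at fixed $s\geq t_0$, unless marked $L^2_x$. We write $\|\cdot\|$ for the $L^2$ norm and $|f|_j=\sum_{i\le j}|\del_y^if|$. All constants may depend on $M$. We fix $\eta=1/400$, and an even $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$.

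\subsection{The equations on hyperboloids}
Define $\phi$, $w$ and $S$ by
\[
\psi=s^{-1/2}e^{y\alpha/2}\phi,\qquad v=s^{-1/2}w,\qquad S=\phi^*\beta\phi=2\re\big(\overline{\phi^1}\phi^2\big).
\]
Thus $\psi^1=u^{-1/2}\phi^1$, $\psi^2=\ub^{-1/2}\phi^2$ and $\psi^*\gamma^0\psi=s^{-1}S$. The quantity $\|\phi\|^2$ is the hyperboloidal Dirac energy of \cite{DLW,DW}. Since $\del_t\pm\del_x=e^{\mp y}(\del_s\pm s^{-1}\del_y)$, the system \eqref{eq:DKG} becomes
\begin{align}
\phi_s+s^{-1}\alpha\phi_y+iM\beta\phi&=is^{-1/2}w\beta\phi,\label{eq:phi}\\
w_{ss}+w-s^{-2}(w_{yy}-\tfrac14w)&=s^{-1/2}S.\label{eq:w}
\end{align}

\subsection{Spatial weights and interpolation}
Let
\[
h_0=e^{-2|y|},\qquad (h_1,h_2)=\begin{cases}(u^{-1},\ub^{-1}),&M=0,\\ (h_0,h_0),&M>0.\end{cases}
\]
On $\Kcal$ these functions are at least $s^{-2}$, are bounded in $L^2(dy)$ uniformly in $s$, and satisfy
\begin{equation}\label{eq:h}
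h_1h_2\le h_0,\qquad h_0\max(h_1,h_2)\le\min(h_1,h_2).
\end{equation}

\begin{lemma}\label{lem:interp}
Let $N\ge1000$, let $h$ be one of $h_0,h_1,h_2$, and let $f$ be supported in $\Kcal$. If $|f|\le Bh$ and $\|f\|_{C^{N-2}}\le Bs^{3\eta N}$, then $|f|_8\le C_NBs^{1/10}h$.
\end{lemma}
\begin{proof}
On a unit interval we have $\|f\|_{C^8}\le C_N\|f\|_{C^0}^{1-\vartheta}\|f\|_{C^{N-2}}^{\vartheta}$ with $\vartheta=8/(N-2)$, and $h$ varies by a bounded factor. Now use $h^{-1}\le s^2$ and $\vartheta(3\eta N+2)\le1/10$.
\end{proof}

\subsection{Estimates for multipliers and commutators}
Let $k$ be the Fourier variable dual to $y$, let $D=-i\del_y$, and put $\xi=k/s$. We identify a function of $k$ or $\xi$ with its Fourier multiplier, and differentiate it in $s$ at fixed $k$. A smooth $p(\xi)$ has \emph{order $a$} if $|p|+\jx|p'|\lesssim\jx^a$. We also set
\[
f^\flat=\chi(s^{-1/4}D)f,\qquad\|f\|_*=\|f\|_{L^\infty}+s^{-1/4}\|f\|_{H^2}.
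\]
A \emph{weight} is a function $\nu(s,k)>0$, locally Lipschitz in $k$, with $\sup s^{1/2}|\del_k\log\nu|<\infty$. Sums, products and real powers of weights are weights. If $\nu$ is a weight and $s$ is large (depending on $\nu$), then
\begin{equation}\label{eq:slow}
|\nu(k)/\nu(k')-1|\le\min\big(\tfrac12,\,s^{-1/4}|k-k'|\big)\qquad\text{for }|k-k'|\le4s^{1/4}.
\end{equation}
For an operator $T=T(s)$ and a weight $\mu$, we write $T=\Ocal(\mu)$ if there is a constant $C$ such that
\[
\|\nu Tf\|\le C\|\nu\mu f\|\qquad\text{for every weight $\nu$ and all large $s$}.
\]
The threshold for $s$ may depend on $\nu$, but $C$ may not. A multiplier bounded by $\mu$ is $\Ocal(\mu)$, and $\Ocal(\mu_1)\Ocal(\mu_2)=\Ocal(\mu_1\mu_2)$.

\begin{lemma}\label{lem:calc}
Let $\widehat a$ be supported in $|k|\le4s^{1/4}$. Then multiplication by $a$ is $\Ocal(\|a\|_*)$. If $|\del_kp|\le\mu$ for a weight $\mu$, then $[p,a]=\Ocal(\|a\|_{H^2}\mu)$.
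\end{lemma}
\begin{proof}
Up to a constant factor, the Fourier kernels of $\nu a\nu^{-1}-a$ and $\nu[p,a](\nu\mu)^{-1}$ are
\[
\widehat a(k-k')\Big(\frac{\nu(k)}{\nu(k')}-1\Big)\qquad\text{and}\qquad\widehat a(k-k')\frac{\nu(k)(p(k)-p(k'))}{\nu(k')\mu(k')}.
\]
Apply \eqref{eq:slow}, Young's inequality and $\|k\widehat a\|_{L^1}\lesssim\|a\|_{H^2}$.
\end{proof}

An \emph{$r$-linear multiplier} is an operator of the form
\[
\widehat{\mathcal P(f_1,\dots,f_r)}(k)=(2\pi)^{1-r}\int_{k_1+\dots+k_r=k}P\Big(\frac{k_1}s,\dots,\frac{k_r}s\Big)\prod_i\widehat f_i(k_i),
\]
whose symbol $P$ is bounded and Lipschitz, uniformly in any further dependence on $s$. This class is closed under composition. Let $P_i(\xi)$ denote $P$ with $\xi$ in the $i$-th slot and zeros elsewhere.

\begin{lemma}\label{lem:multi}
Let $r\le4$ and $f=(f_1,\dots,f_r)$.

(i) For $j\ge1$ we have $\|\mathcal P(f)\|_{H^j}\lesssim\|f\|_{H^1}^{r-1}\|f\|_{H^j}$. Also $\|\mathcal P(f)-P(0)f_1\cdots f_r\|_{H^2}\lesssim s^{-1}\|f\|_{H^3}^r$.

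(ii) Let $r\ge2$, let $\nu\le1$ be a weight, and put $E=s^{-(N-1)/4}\|f\|_{H^N}^2\|f\|_{H^2}^{r-2}$. For large $s$,
\[
\|\nu\mathcal P(f)\|_{H^N}\lesssim\|f\|_{H^2}^{r-1}\|\nu f\|_{H^N}+E,
\]
\[
\Big\|\nu\Big(\del_y^N\mathcal P(f)-\sum_i\Big(\prod_{l\ne i}f_l^\flat\Big)P_i(\xi)\del_y^Nf_i\Big)\Big\|
\lesssim\|f\|_{H^2}^{r-1}\Big(\frac{\|\nu f\|_{H^N}}s+|P(0)|\,\|\nu f\|_{H^{N-1}}\Big)+E.
\]
\end{lemma}
\begin{proof}
By symmetry we may assume $|k_1|\ge|k_2|\ge\dots$. We use Young's inequality, with the first factor in $L^2$ and the others in $L^1$. Part (i) follows from $|P-P(0)|\lesssim|k_1|/s$.

In (ii), the region $|k_2|\ge s^{1/4}$ contributes $O(E)$. In the remaining region $\nu(k)\sim\nu(k_1)$ by \eqref{eq:slow}, which gives the first bound. There the symbol in the second bound is at most
\[
|k^N-k_1^N||P|+|k_1|^N|P-P_1(k_1/s)|+\sum_{i\ge2}|k_i|^N|P_i(k_i/s)|\lesssim|k_1|^{N-1}|k_2|\Big(|P(0)|+\frac{|k_1|}s\Big).\qedhere
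\]
\end{proof}

\section{Hidden structure in one dimension}\label{sec:hidden}
\subsection{The Lorentz scalar and the transformations}
\begin{lemma}\label{lem:hidden}
We have $S_s=-2s^{-1}\re(\phi^*\beta\alpha\phi_y)$.
\end{lemma}
\begin{proof}
Insert \eqref{eq:phi} into $S_s=2\re(\phi^*\beta\phi_s)$. The terms containing $M$ and $w$ contribute imaginary multiples of $|\phi|^2$ and drop out.
\end{proof}

We introduce the unknowns
\[
\zeta=w_s+i(w-s^{-1/2}S),\qquad \tphi=e^{i\Theta\beta}\phi\quad\text{with }\Theta=s^{-1/2}w_s,
\]
and, only when $M>0$,
\[
\cphi=\tphi+\frac1{2iMs}\beta\alpha\tphi_y .
\]
Note that $S=\tphi^*\beta\tphi$.

\begin{lemma}\label{lem:transf}
These unknowns satisfy
\begin{align}
\zeta_s-i\zeta&=s^{-2}(w_{yy}-\tfrac14w)-i\del_s(s^{-1/2}S),\label{eq:zeta}\\
\tphi_s+s^{-1}\alpha\tphi_y+iM\beta\tphi&=is^{-1}S\beta\tphi+\Ecal,\label{eq:tphi}\\
\cphi_s+iM\beta\cphi&=is^{-1}S\beta\cphi+\check\Ecal.\label{eq:cphi}
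\end{align}
Here, with $\Xi=s^{-5/2}(w_{yy}-\frac14w)-\frac12s^{-3/2}w_s$ and $G=-s^{-1}\alpha\tphi_y+is^{-1}S\beta\tphi+\Ecal$,
\begin{align*}
\Ecal&=is^{-1}\big(\Theta_y\alpha\beta\tphi-2\sin\Theta\,\beta\alpha\phi_y\big)+i\Xi\beta\tphi,\\
\check\Ecal&=\Ecal+\frac{\beta\alpha}{2iM}\big(s^{-1}G_y-s^{-2}\tphi_y\big)-\frac{S}{2Ms^2}\alpha\tphi_y .
\end{align*}
\end{lemma}
\begin{proof}
Equation \eqref{eq:zeta} is a rewriting of \eqref{eq:w}. That equation also gives $\Theta_s=-s^{-1/2}w+s^{-1}S+\Xi$, so that
\[
\tphi_s+iM\beta\tphi=is^{-1}S\beta\tphi+i\Xi\beta\tphi-s^{-1}e^{i\Theta\beta}\alpha\phi_y .
\]
Since $\alpha\beta=-\beta\alpha$, we have $\alpha\tphi_y=e^{-i\Theta\beta}\alpha\phi_y+i\Theta_y\alpha\beta\tphi$, and \eqref{eq:tphi} follows. Finally $(\del_s+iM\beta)\tphi=G$ implies $(\del_s+iM\beta)(\beta\alpha\tphi_y)=\beta\alpha G_y+2iM\alpha\tphi_y$, which gives \eqref{eq:cphi}.
\end{proof}

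\begin{lemma}\label{lem:errors}
Suppose $|w|_8+|w_s|_8\le\sigma h_0$ and $|\phi^a|_8\le\tau h_a$ for $a=1,2$. Then
\[
|S|_8+s|S_s|_4\lesssim\tau^2h_0 .
\]
If also $\sigma\le s^{1/2}$, then
\[
|\tphi-\phi|_6+s|\Ecal|_5\lesssim s^{-1/2}\sigma\tau\min(h_1,h_2),
\]
and for $M>0$,
\[
|\cphi-\tphi|_4\lesssim s^{-1}\tau h_0,\qquad|\check\Ecal|_4\lesssim\big(s^{-3/2}\sigma+s^{-2}(1+|S|_5)\big)\tau h_0 .
\]
\end{lemma}
\begin{proof}
The matrices $\beta$ and $\beta\alpha$ are off-diagonal, so by Lemma \ref{lem:hidden} both $S$ and $S_s$ pair $\phi^1$ with $\phi^2$. Every term of $\tphi-\phi$ and $\Ecal$ contains a factor from $(w,w_s)$ and a factor from $\phi$. The bounds now follow from the formulas in Lemma \ref{lem:transf}, the Leibniz rule and \eqref{eq:h}.
\end{proof}

\subsection{A first order system without loss of derivatives}
For $M=0$ put $\omega(\xi)=\xi$ and $O(\xi)=I_2$. For $M>0$ put $\omega(\xi)=\sqrt{M^2+\xi^2}$ and
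\[
O(\xi)=O_0\exp\big(\tfrac12\arctan(\xi/M)\beta\alpha\big),
\]
where $O_0$ is a constant unitary matrix with $O_0\beta O_0^*=\alpha$. This is the Foldy--Wouthuysen transformation. In both cases $O$ is unitary, has order $0$, and $O(\xi\alpha+M\beta)O^*=\omega\alpha$. Define
\[
z=\jx^{-1/2}w_s+i\jx^{1/2}w,\qquad U=\big(z,\ \overline z,\ O\phi,\ \overline{O\phi}\big)\in\CC^6 .
\]
We call the first two indices of $U$ \emph{scalar} and the other four \emph{spinorial}. We have
\begin{equation}\label{eq:normeq}
\|\phi\|_{H^j}+\|w\|_{H^j}+\|w_s\|_{H^{j-1}}\lesssim\|U\|_{H^j}\lesssim\|\phi\|_{H^j}+\|w\|_{H^{j+1}}+\|w_s\|_{H^j}.
\end{equation}
From \eqref{eq:phi}, \eqref{eq:w} and $w=\jx^{-1/2}\im z$ we find
\begin{align*}
z_s&=i\jx z+\frac{\xi^2}{2s\jx^2}\overline z-\frac{1}{4s^2\jx}\im z+s^{-1/2}\jx^{-1/2}S,\\
(O\phi)_s&=-i\omega\alpha\,O\phi-s^{-1}\xi O'(\xi)\phi+is^{-1/2}O(w\beta\phi).
\end{align*}
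Together with the conjugate equations, this is a system
\begin{equation}\label{eq:U}
U_s=i\Lambda(\xi)U+s^{-1}\mathcal LU+s^{-1/2}\mathcal Q(U,U).
\end{equation}
Here $\Lambda=\operatorname{diag}(\lambda_j)$, with $\lambda_j=\pm\jx$ for scalar indices and $\lambda_j=\pm\omega(\xi)$ for spinorial ones, and $\mathcal L$ is a linear multiplier. The $j$-th component of $\mathcal Q(U,U)$ is a sum of bilinear multipliers applied to $(U_l,U_p)$, with symbols $Q_{jlp}(\xi_1,\xi_2)$. These vanish unless exactly one of $j,l,p$ is scalar. Each is a sum of products of order $0$ symbols in $\xi_1$, $\xi_2$, $\xi_1+\xi_2$, and carries the factor $\langle\cdot\rangle^{-1/2}$ in the frequency belonging to the scalar index.

The structure behind Lemma \ref{lem:hidden} now reads
\begin{equation}\label{eq:null}
Q_{jlp}(0,0)\ne0\quad\Longrightarrow\quad\lambda_l(0)+\lambda_p(0)-\lambda_j(0)=\pm1 .
\end{equation}
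For $M=0$ this holds because $\omega(0)=0$. For $M>0$ it holds because $O(0)$ diagonalises $\beta$: at zero frequency, $S$ pairs each component with its own conjugate, and $w\beta\phi$ does not mix the components.

Let $\mathcal B$ be the bilinear multiplier with symbols
\[
B_{jlp}=\chi(\xi_1)\chi(\xi_2)\frac{Q_{jlp}(0,0)}{i(\lambda_l(0)+\lambda_p(0)-\lambda_j(0))},
\]
taken to be zero if $Q_{jlp}(0,0)=0$, and put $\tU=U-s^{-1/2}\mathcal B(U,U)$.

\begin{lemma}\label{lem:tU}
We have
\begin{equation}\label{eq:tU}
\tU_s=i\Lambda\tU+s^{-1}\mathcal L\tU+s^{-1/2}\mathcal Q'(\tU,\tU)+s^{-1}\mathcal T(U,U,U)+s^{-3/2}\mathcal G(U),
\end{equation}
where $\mathcal T$ is a trilinear multiplier, $\mathcal G$ is a sum of bilinear and quadrilinear multipliers, and $\mathcal Q'$ has symbols
\[
Q'_{jlp}=Q_{jlp}-i\big(\lambda_l(\xi_1)+\lambda_p(\xi_2)-\lambda_j(\xi_1+\xi_2)\big)B_{jlp},\qquad Q'_{jlp}(0,0)=0 .
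\]
\end{lemma}
\begin{proof}
Differentiate $\tU$ and use \eqref{eq:U}. The terms containing $\Lambda$ combine with $\mathcal Q$ to give $\mathcal Q'(U,U)$; its symbols are bounded and Lipschitz because $B_{jlp}$ has compact support. Derivatives of $s^{-1/2}$ and of the cutoffs go into $\mathcal G$. Then substitute $U=\tU+s^{-1/2}\mathcal B(U,U)$ in $\mathcal LU$ and $\mathcal Q'(U,U)$.
\end{proof}

\subsection{The resonances}
For each triple $(j,l,p)$ with exactly one scalar index, put
\[
b_{jlp}(\xi)=Q'_{jlp}(\xi,0)+Q'_{jpl}(0,\xi),\qquad\Delta_{jlp}(\xi)=\lambda_l(\xi)+\lambda_p(0)-\lambda_j(\xi).
\]
These describe a high frequency wave passing from component $l$ to component $j$, under the influence of a low frequency wave in component $p$. Each $b_{jlp}$ has order $0$ and vanishes at $\xi=0$. It has order $-1/2$ if $p$ is spinorial. We call a triple \emph{degenerate} if $M=0$ and $p$ is spinorial, and \emph{regular} otherwise.

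\begin{lemma}\label{lem:res}
There is a finite set $\Rcal=-\Rcal\subset\RR$, equal to $\{0\}$ if $M=1/2$ and not containing $0$ otherwise, with the following property. Let $d=\min(1,\operatorname{dist}(\xi,\Rcal))$. For regular triples,
\[
|b/\Delta|\lesssim d^{-1},\qquad|(b/\Delta)'|\lesssim d^{-2}\jx^{-1}.
\]
For degenerate triples, $b/\Delta$ has order $1/2$.
\end{lemma}
\begin{proof}
Let $\Rcal$ be the set of zeros of the functions $\Delta$ of regular triples. If $p$ is scalar, then up to sign $\Delta$ is $1$ or $2\omega\pm1$. It has only simple zeros, away from the origin, if $M<1/2$. It has at most a double zero at the origin if $M=1/2$, and no zeros if $M>1/2$.

Let $p$ be spinorial and $M>0$. Up to sign, $\Delta=\jx\pm\omega\pm M$. The function $\jx-\omega=(1-M^2)/(\jx+\omega)$ goes monotonically from $1-M$ to $0$ as $|\xi|$ increases. So only $\jx-\omega-M$ can vanish, and only if $M\le1/2$. Its derivative is $\xi(\jx^{-1}-\omega^{-1})$, so it has two simple zeros if $M<1/2$, and a double zero at the origin if $M=1/2$.

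In all these cases $1/\Delta$ has order $0$ near infinity. At the double zero we use $b(0)=0$. Finally, for degenerate triples $\Delta=\pm\jx\pm\xi$, and $1/\Delta$ has order $1$ because $(\jx+\xi)(\jx-\xi)=1$.
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:proof}
Up to the last subsection, $M\ge0$ is arbitrary.

\subsection{Bootstrap assumptions and first consequences}
Define
\[
Z_0(s)=\sup_y\Big(\frac{|w|_4+|w_s|_4}{h_0}+\frac{|\phi^1|_4}{h_1}+\frac{|\phi^2|_4}{h_2}\Big).
\]
If $M=0$ let $Z=Z_0$. If $M>0$ let $Z$ be the same expression with $|\phi^a|_4$ replaced by $|\phi^a|+s^{-\eta}|\phi^a|_4$. Both theorems rest on the following statement, in which nothing is required to be small.

\begin{proposition}\label{prop:main}
For every $A\ge1$ there exist $A_1$, $N\ge1000$ and $s_*$ with the following property. Let $s_0\ge s_*$ and $0<\eps\le1$, and suppose that a solution with admissible data satisfies
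\begin{equation}\label{eq:start}
Z_0(s_0)\le A\eps,\qquad\|U(s_0)\|_{H^N}\le\eps s_0^{\eta N}.
\end{equation}
Then for all $s\ge s_0$,
\begin{equation}\label{eq:BA}
Z(s)\le A_1\eps,\qquad\|U(s)\|_{H^N}\le\eps s^{3\eta N}.
\end{equation}
\end{proposition}

We assume that \eqref{eq:BA} holds on an interval $[s_0,s_1]$, and we improve both bounds there by a factor $1/2$. Since we take $A_1\ge4A$, the proposition then follows by continuity. Two further constants $K$ and $\kappa$ will appear, and the order of choice is
\[
A\ \to\ A_1\ \to\ K\ \to\ \kappa\ \to\ N\ \to\ s_* .
\]
Unless stated otherwise, implicit constants may depend on all of these except $s_*$. We write $C(A)$ for constants depending only on $A$ and $M$, and $o(1)$ for quantities which tend to $0$ as $s_*\to\infty$, uniformly in the solution and in $\eps$.

By \eqref{eq:BA}, \eqref{eq:normeq} and Lemma \ref{lem:interp},
\begin{equation}\label{eq:eight}
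|w|_8+|w_s|_8\lesssim\eps s^{1/10}h_0,\qquad|\phi^a|_8\lesssim\eps s^{1/10}h_a .
\end{equation}
Lemma \ref{lem:errors} and \eqref{eq:zeta} then give
\begin{equation}\label{eq:err}
\begin{aligned}
|\zeta-w_s-iw|_4+s|\zeta_s-i\zeta|_4&\lesssim\eps s^{-1/4}h_0,\\
|\tphi-\phi|_4+s|\Ecal|_4&\lesssim\eps s^{-1/4}\min(h_1,h_2),\\
|\cphi-\phi|_4+s|\check\Ecal|_4&\lesssim\eps s^{-1/4}h_0\qquad(M>0).
\end{aligned}
\end{equation}
From the bound on $Z$ alone, and Lemma \ref{lem:multi}(i), we get with constants depending only on $A_1$ and $M$
\begin{equation}\label{eq:lowU}
\|U\|+\|U\|_{L^\infty}\lesssim\eps,\qquad
\|U\|_{H^3}+\|\tU\|_{H^3}\lesssim\begin{cases}\eps,&M=0,\\ \eps s^\eta,&M>0,\end{cases}\qquad
\|\tU-U\|_{H^3}\lesssim s^{-1/2}\|U\|_{H^3}^2 .
\end{equation}

\subsection{Improved low order estimates}
\begin{proposition}\label{prop:low}
If $s_*$ is large, then $Z\le C(A)\eps$ on $[s_0,s_1]$.
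\end{proposition}
\begin{proof}
\textbf{Step 1: the scalar field.} Integrating $\del_s(e^{-is}\zeta)$ at fixed $y$ and using \eqref{eq:err}, we get $|w|_4+|w_s|_4\le C(A+o(1))\eps h_0$.

\medskip\noindent\textbf{Step 2: the spinor for $M=0$.} The first component of \eqref{eq:tphi} is
\[
(\del_s+s^{-1}\del_y)\tphi^1=2is^{-1}\re\big(\overline{\tphi^1}\tphi^2\big)\tphi^2+\Ecal^1 .
\]
The operator on the left commutes with $\del_y$. Its characteristics are the rays $u=\text{const}$, on which $ds/s=d\ub/(2\ub)$. By Gronwall's inequality and \eqref{eq:err},
\begin{equation}\label{eq:gron}
u|\tphi^1|_4\le(A+o(1))\,\eps\,\exp\Big(C\int|\tphi^2|_4^2\,\frac{d\ub}{\ub}\Big),
\end{equation}
where $C$ is absolute and the integral is taken along the ray, starting from $s=s_0$. Since $|\tphi^2|_4\lesssim\ub^{-1}$, the part of the integral with $\ub\ge s_0$ is $o(1)$.

If $u\le s_0$, then $\ub=s^2/u\ge s_0$ on the whole ray, and so $u|\tphi^1|_4\le2A\eps$. By symmetry, $\ub|\tphi^2|_4\le2A\eps$ wherever $\ub\le s_0$. As $\tphi$ vanishes for $\ub<1$, the integral in \eqref{eq:gron} is therefore at most $2A^2+o(1)$ on every ray. This gives $u|\phi^1|_4\le C(A)\eps$, and the same argument applies to $\ub|\phi^2|_4$.

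\medskip\noindent\textbf{Step 3: the spinor for $M>0$.} Let $\check S=\cphi^*\beta\cphi$. By \eqref{eq:cphi} we have $\check S_s=2\re(\cphi^*\beta\check\Ecal)$. Hence, by \eqref{eq:BA} and \eqref{eq:err},
\[
|\check S-S|_4+s|\check S_s|_4\lesssim s^{-1/4+\eta}.
\]
Thus $|S|_4\le C(A)$. The real function $\Gamma=Ms-\int_{s_0}^sS\,ds'/s'$ therefore satisfies $|\Gamma_y|_3\le C(A)\log s$. Equation \eqref{eq:cphi} says that $\del_s(e^{i\Gamma\beta}\cphi)=e^{i\Gamma\beta}\check\Ecal$, and integration yields
\[
|\phi|\le C(A)\eps h_0,\qquad|\phi|_4\le C(A)\eps(\log s)^4h_0\le C(A)\eps s^\eta h_0 .\qedhere
\]
\end{proof}

We now fix $A_1=\max(4A,2C(A))$, with the constant of Proposition \ref{prop:low}. This improves the first bound in \eqref{eq:BA}.

\subsection{The commuted equation and the top order transformation}
In this subsection, the constants in $\Ocal(\cdot)$ and in Lemma \ref{lem:coef} depend only on $M$, $A_1$ and, once it is chosen, $K$. They do not depend on $\kappa$ or $N$. Put
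\[
X=\del_y^N\tU,\qquad a_p=e^{-i\lambda_p(0)s}\,\tU_p^\flat,\qquad
\Ccal_{jl}=s^{-1/2}\sum_pe^{i\lambda_p(0)s}a_p\,b_{jlp}(\xi).
\]

\begin{lemma}\label{lem:coef}
We have $\|a_p\|_*+s\|\del_sa_p\|_*\lesssim1$ and $\|a_p\|_{H^2}\lesssim s^\eta$. If $M=0$, then $\|a_p\|_{H^2}\lesssim1$, and $\|a_pa_{p'}\|_{H^2}\lesssim s^{-1/2}$ whenever $p$ is spinorial and $p'$ is scalar.
\end{lemma}
\begin{proof}
The bounds on $a_p$ follow from \eqref{eq:lowU}. The operators $\chi(s^{-1/4}D)$ and $s\del_s\chi(s^{-1/4}D)$ are bounded for $\|\cdot\|_*$. So for $\del_sa_p$ it suffices to show that $(\del_s-i\lambda_p(0))\tU_p$, computed from \eqref{eq:tU}, is $O(s^{-1})$ in $\|\cdot\|_*$.

The term $(\lambda_p(\xi)-\lambda_p(0))\tU_p$ is $O(s^{-1}\|\tU\|_{H^3})$ in $H^2$, which is enough if $M=0$. If $M>0$, then $\lambda_p'(0)=0$, so it is also $O(s^{-2}\|\tU\|_{H^3})$ in $L^\infty$. For the other terms we use Lemma \ref{lem:multi}(i) and \eqref{eq:lowU}. Since $Q'(0,0)=0$, the terms with $\mathcal Q'$ and $\mathcal G$ are $O(s^{-3/2+4\eta})$ in $H^2$. Finally, $\mathcal L\tU$ and $\mathcal T(U,U,U)$ differ from ordinary polynomials in $\tU$ and $U$ by $O(s^{-1+3\eta})$ in $H^2$, so they are bounded in $\|\cdot\|_*$.

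Let $M=0$. By \eqref{eq:BA}, $\|\tU-\tU^\flat\|_{H^2}\le s^{-(N-2)/4}\|\tU\|_{H^N}\le s^{-1}$ when $s_*$ is large. So, up to errors $O(s^{-1/2})$ in $H^2$ and constant phases, $a_p$ is a component of $\phi$ or $\overline\phi$, and $a_{p'}$ is $w_s\pm iw$. By \eqref{eq:h}, $(|w|_2+|w_s|_2)|\phi|_2\lesssim\min(h_1,h_2)=s^{-1}e^{-|y|}$. This proves the last claim.
\end{proof}

\begin{lemma}\label{lem:X}
We have $X_s=i\Lambda X+\Ccal X+\mathcal JX+F$, where $\mathcal J=\Ocal(s^{-1})$. For any weight $\nu\le1$, if $s_*$ is large then
\begin{align}
\|\nu F\|&\lesssim s^{-5/4}\big(\eps+\|\nu U\|_{H^N}\big)+s^{-1+2\eta}\|\nu U\|_{H^{N-1}},\label{eq:F}\\
\|\nu U\|_{H^N}&\lesssim\eps+\|\nu X\|.\label{eq:UX}
\end{align}
\end{lemma}
\begin{proof}
We use Lemma \ref{lem:multi}(ii). By \eqref{eq:BA}, the quantity $E$ there is $O(\eps s^{-2})$ for both $U$ and $\tU$. First,
\begin{equation}\label{eq:UtU}
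\|\nu(\tU-U)\|_{H^N}\lesssim s^{-1/2+\eta}\|\nu U\|_{H^N}+\eps s^{-2},
\end{equation}
which together with \eqref{eq:lowU} gives \eqref{eq:UX}.

Now apply $\del_y^N$ to \eqref{eq:tU}. The principal part of the $\mathcal Q'$ term is $\Ccal X$. Because $Q'(0,0)=0$, its remainder is bounded by the first term on the right of \eqref{eq:F}. The same is true of the whole $\mathcal G$ term. The principal part of the $\mathcal T$ term is $\mathcal J'\del_y^NU$, where $\mathcal J'$ is a sum of operators $s^{-1}U_l^\flat U_p^\flat P(\xi)$ with $P$ bounded, and its remainder satisfies \eqref{eq:F}. By Lemma \ref{lem:calc}, $\mathcal J'=\Ocal(s^{-1})$. By \eqref{eq:UtU}, $\mathcal J'(\del_y^NU-X)$ also satisfies \eqref{eq:F}. We set $\mathcal J=s^{-1}\mathcal L+\mathcal J'$.
\end{proof}

We next remove $\Ccal$ away from the resonances. Introduce the weights
\[
q=\min(1,|\xi|)+s^{-1/2},\qquad\varrho=(1+sd^2)^{-1/2},\qquad\dd=s^{-1}+s^{-1/2}q\varrho .
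\]
Since $b(0)=0$, we have $|b|\lesssim q$ and $\Ccal=\Ocal(s^{-1/2}q)$. For $K\ge1$ define
\[
n_{jlp}=s^{-1/2}\frac{b_{jlp}}{i\Delta_{jlp}}\times
\begin{cases}\displaystyle\prod_{\xi_0\in\Rcal}\Big(1-\chi\big(s^{1/2}(\xi-\xi_0)/K\big)\Big)&\text{for regular triples},\\[3mm]
\chi(K^2\xi/s)&\text{for degenerate triples},\end{cases}
\]
and
\[
\Ncal_{jl}=\sum_pe^{i\lambda_p(0)s}a_p\,n_{jlp},\qquad Y=X-\Ncal X .
\]
By Lemma \ref{lem:res}, $|n_{jlp}|\le C/K$ for large $s$, with $C$ independent of $K$. Using Lemmas \ref{lem:calc} and \ref{lem:coef}, we fix $K$ so large that for each weight $\nu$ and large $s$,
\begin{equation}\label{eq:XY}
\|\nu\Ncal f\|\le\tfrac12\|\nu f\|,\qquad\text{and hence}\qquad\tfrac12\|\nu X\|\le\|\nu Y\|\le\tfrac32\|\nu X\|.
\end{equation}

\begin{lemma}\label{lem:Y}
We have $Y_s=i\Lambda Y+RX+(1-\Ncal)(\mathcal JX+F)$ with $R=\Ocal(\dd)$.
\end{lemma}
\begin{proof}
The equation holds with $R=\Ccal-\del_s\Ncal+i[\Lambda,\Ncal]-\Ncal\Ccal$. Up to the factor $e^{i\lambda_p(0)s}$, a triple $(j,l,p)$ contributes to $R+\Ncal\Ccal$ the operator
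\begin{equation}\label{eq:entry}
a_p\big(s^{-1/2}b-i\Delta n\big)-a_p\,\del_sn-(\del_sa_p)\,n+i[\lambda_j,a_p]\,n .
\end{equation}
We use Lemmas \ref{lem:calc} and \ref{lem:coef} throughout. As $n$ is bounded, the third term is $\Ocal(s^{-1})$. If $M=0$, so is the fourth, because $|\del_k\lambda_j|\le s^{-1}$ and $\|a_p\|_{H^2}\lesssim1$.

\medskip\noindent\textbf{Step 1: regular triples.} Lemma \ref{lem:res} gives
\[
|n|\lesssim\varrho,\qquad|\del_\xi n|\lesssim s^{1/2}\varrho^2\jx^{-1}.
\]
Since $\del_s\xi=-\xi/s$, it follows that $|\del_sn|\lesssim s^{-1}+s^{-1/2}q\varrho^2\lesssim\dd$. The symbol $s^{-1/2}b-i\Delta n$ is $O(s^{-1/2}q)$ and is supported where $d\le2Ks^{-1/2}$. There $\varrho\gtrsim1$, so this symbol is $O(\dd)$. If $M>0$, then $|\del_k\lambda_j|\lesssim s^{-1}q$, and the fourth term in \eqref{eq:entry} is $\Ocal(s^{-1+\eta}q\varrho)=\Ocal(\dd)$. The contribution of the triple to $\Ncal\Ccal$ is $\Ocal(\varrho)\Ocal(s^{-1/2}q)=\Ocal(\dd)$.

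\medskip\noindent\textbf{Step 2: degenerate triples.} Now $M=0$, and Lemma \ref{lem:res} gives
\[
|n|\lesssim\min(1,s^{-1/2}\jx^{1/2}),\qquad|\del_sn|\lesssim s^{-1},\qquad|\del_kn|\lesssim s^{-3/2}.
\]
The symbol $s^{-1/2}b-i\Delta n$ is supported where $|\xi|\ge s/K^2$, and $b$ has order $-1/2$, so it is $O(s^{-1})$. Thus \eqref{eq:entry} is $\Ocal(s^{-1})$.

It remains to compose $a_pn$ with a term $s^{-1/2}a_{p'}b'$ of $\Ccal$. If $p'$ is spinorial, then $b'$ has order $-1/2$, and the composition is
\[
\Ocal(s^{-1/2}\jx^{1/2})\,\Ocal(s^{-1/2}\jx^{-1/2})=\Ocal(s^{-1}).
\]
If $p'$ is scalar, we write it as
\[
s^{-1/2}(a_pa_{p'})\,nb'+s^{-1/2}a_p[n,a_{p'}]b' .
\]
The first term is $\Ocal(s^{-1})$ by the last claim of Lemma \ref{lem:coef}, and the second is $\Ocal(s^{-2})$.
\end{proof}

\subsection{Improved top order estimate}
Near a nonzero resonance $\dd$ is as large as $s^{-1/2}$. To absorb it, define for $\kappa\geq1$
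\[
\log\mm=\kappa\sum_{\xi_0\in\Rcal}\xi_0\arsinh\big(s^{1/2}(\xi-\xi_0)\big).
\]

\begin{lemma}\label{lem:m}
The function $\mm$ is a weight. There are $c_1,C_1>0$ depending only on $M$ such that
\[
s^{-C_1\kappa}\le\mm\le1,\qquad\del_s\log\mm\le-c_1\kappa\,\dd+C_1\kappa s^{-1}.
\]
\end{lemma}
\begin{proof}
Clearly $|\del_k\log\mm|\lesssim\kappa s^{-1/2}$. For $\xi_0>0$, the terms belonging to $\pm\xi_0$ add up to a number between $-2\kappa\xi_0\arsinh(s^{1/2}\xi_0)$ and $0$. This gives the first claim. At fixed $k$ we have $\del_s\big(s^{1/2}(\xi-\xi_0)\big)=-\frac12s^{-1/2}(\xi+\xi_0)$, so
\[
\del_s\log\mm=-\kappa s^{-1/2}\sum_{\xi_0\in\Rcal}\frac{\xi_0^2}{\sqrt{1+s(\xi-\xi_0)^2}}+O(\kappa s^{-1}).
\]
If $0\notin\Rcal$, the second claim follows from $\varrho\le s^{-1/2}+\sum_{\xi_0}(1+s(\xi-\xi_0)^2)^{-1/2}$. If $\Rcal=\{0\}$, then $q\varrho\lesssim s^{-1/2}$ and $\dd\lesssim s^{-1}$, so it holds as well.
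\end{proof}

\begin{proposition}\label{prop:top}
For suitable $\kappa$, $N$ and $s_*$, we have $\|U\|_{H^N}\le\frac12\eps s^{3\eta N}$ on $[s_0,s_1]$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:Y} and \eqref{eq:XY},
\[
|\langle\mm RX,\mm Y\rangle|\le\|\dd^{-1/2}\mm RX\|\,\|\dd^{1/2}\mm Y\|\le C_2\|\dd^{1/2}\mm Y\|^2,
\]
where $C_2$ does not depend on $\kappa$ or $N$. Fix $\kappa\ge1$ with $c_1\kappa\ge C_2$. The matrix $\Lambda$ is real and diagonal, so Lemmas \ref{lem:X}, \ref{lem:Y} and \ref{lem:m} give
\[
\frac12\frac d{ds}\|\mm Y\|^2\le\frac{C_0}s\|\mm Y\|^2+2\|\mm F\|\,\|\mm Y\|,
\]
with $C_0$ independent of $N$. Now fix $N\ge1000$ such that $\eta N\ge\max(C_0,\,C_1\kappa+1)$.

Let $\mathcal X=(\eps^2+\|\mm Y\|^2)^{1/2}$. By \eqref{eq:UX} and \eqref{eq:XY}, $\|\mm U\|_{H^N}\lesssim\mathcal X$. Interpolating with $\|\mm U\|\lesssim\eps$, we get $\|\mm U\|_{H^{N-1}}\lesssim\eps^{1/N}\mathcal X^{1-1/N}$. Hence \eqref{eq:F} yields
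\[
\mathcal X'\le\big(\eta Ns^{-1}+Cs^{-5/4}\big)\mathcal X+Cs^{-1+2\eta}\eps^{1/N}\mathcal X^{1-1/N}.
\]
The function $g=s^{-\eta}(\mathcal X/\eps)^{1/N}$ therefore satisfies $g'\le Cs^{-5/4}g+Cs^{-1+\eta}$, and $g(s_0)\lesssim1$ by \eqref{eq:start}. So $g\lesssim s^\eta$, that is, $\mathcal X\lesssim\eps s^{2\eta N}$. Finally,
\[
\|U\|_{H^N}\le s^{C_1\kappa}\|\mm U\|_{H^N}\lesssim\eps s^{3\eta N-1},
\]
and the claim follows for large $s_*$. Only finitely many weights were used, so a single $s_*$ serves for all of them.
\end{proof}

Propositions \ref{prop:low} and \ref{prop:top} complete the proof of Proposition \ref{prop:main}.

\subsection{The reference solution}
\begin{lemma}\label{lem:ref}
For admissible data satisfying \textbf{(CG)}, the quantities $Z_0(s)$ and $\|U(s)\|_{H^j}$, for each $j$, are bounded for $s\ge t_0$.
\end{lemma}
\begin{proof}
Here $S\equiv0$. The energy $\int\big(w_s^2+w^2+s^{-2}(w_y^2+\frac14w^2)\big)dy$ is nonincreasing, and \eqref{eq:w} commutes with $\del_y$. So $w$ and $w_s$ are bounded in every $H^j$. With the Hermitian matrix $\widetilde\alpha=e^{i\Theta\beta}\alpha e^{-i\Theta\beta}$, equation \eqref{eq:tphi} can be written as
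\[
\tphi_s+s^{-1}\widetilde\alpha\tphi_y+iM\beta\tphi=i\big(s^{-1}\Theta_y\widetilde\alpha+\Xi\big)\beta\tphi .
\]
The function $s^{-1}\widetilde\alpha_y$ and the coefficient on the right are $O(s^{-3/2})$, together with all their $y$-derivatives. The energy estimate for symmetric hyperbolic systems bounds $\tphi$, and hence $\phi$ and $U$, in every $H^j$.

We turn to the weighted bounds, using Lemma \ref{lem:interp} with $N=1000$. Let $W(s)=\sup_yh_0^{-1}|\zeta|_4$. Then $|w|_8+|w_s|_8\lesssim s^{1/10}(1+W)h_0$, and \eqref{eq:zeta} gives
\[
W(s)\lesssim1+\int_{t_0}^ss'^{-19/10}(1+W)\,ds'.
\]
So $W$ is bounded, and Lemma \ref{lem:errors} applies for large $s$ with $\sigma\lesssim s^{1/10}$ and $\tau\lesssim s^{1/10}(1+Z_0)$. If $M=0$, we integrate \eqref{eq:tphi} along the rays on which $h_1$, respectively $h_2$, is constant. If $M>0$, we integrate \eqref{eq:cphi} at fixed $y$. In both cases
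\[
Z_0(s)\lesssim1+s^{-1/4}Z_0(s)+\int_{t_0}^ss'^{-5/4}Z_0(s')\,ds',
\]
and Gronwall's inequality shows that $Z_0$ is bounded.
\end{proof}

\subsection{Conclusion of the proof}
\begin{proof}[Proof of Theorem \ref{thm:1}]
\textbf{Global bounds.} This step applies to all $M\ge0$. Let $Z_0^\circ$ and $U^\circ$ belong to the solution with data $\mathbf d^\circ$. Put $A=1+\sup Z_0^\circ$, which is finite by Lemma \ref{lem:ref}, and take $A_1,N,s_*$ from Proposition \ref{prop:main}. By the same lemma we can fix $s_0\ge\max(s_*,t_0)$ with $\|U^\circ(s_0)\|_{H^N}\le\frac12s_0^{\eta N}$.

Let $N_0=N+2$. By the standard energy estimates for semilinear equations on a bounded time interval, the solution depends Lipschitz continuously on $\mathbf d$ near $\mathbf d^\circ$, from the norm $\|\cdot\|_{N_0}$ to $C^{N+1}(\Kcal\cap\{s\le s_0\})$. So \eqref{eq:start} holds with $\eps=1$ if $\delta_0$ is small. If $\mathbf d^\circ=0$, it also holds with $\eps=C\|\mathbf d\|_{N_0}\le1$. Therefore \eqref{eq:BA}, \eqref{eq:eight} and \eqref{eq:err} hold for all $s\ge s_0$, and the solution is $O(\eps)$ in the compact region $\Kcal\cap\{s\le s_0\}$.

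\medskip\noindent\textbf{Time decay.} Let $M=0$. The bound on $Z$ gives
\[
|\psi^1|\lesssim\eps u^{-3/2},\qquad|\psi^2|\lesssim\eps\ub^{-3/2},\qquad|v|\lesssim\eps s^{-1/2}e^{-2|y|}\lesssim\eps t^{-1/2},
\]
where we used $e^{|y|}\ge t/s$.

\medskip\noindent\textbf{Scattering.} These bounds imply
\[
|v\psi|\lesssim\eps^2s^{-2}e^{-|y|/2}\le\eps^2t^{-1/2}(u\ub)^{-3/4},\qquad|\psi^*\gamma^0\psi|\lesssim\eps^2(u\ub)^{-3/2}.
\]
On $\Kcal$ we have $u,\ub\ge1$ and $\max(u,\ub)\ge t$. Hence
\[
\|v\psi\|_{L^2_x}\lesssim\eps^2t^{-5/4},\qquad\|\psi^*\gamma^0\psi\|_{L^2_x}\lesssim\eps^2t^{-3/2}.
\]
Both source terms are integrable in time. The free flows are unitary on $L^2$ and on $H^1\times L^2$, so Duhamel's formula gives \eqref{eq:scatD} and \eqref{eq:scatKG}.
\end{proof}

\appendix
\section{Proof of Theorem \ref{thm:2}}\label{app}
Let $M>0$. By the first step of the previous proof, \eqref{eq:BA}, \eqref{eq:eight} and \eqref{eq:err} hold for all $s\ge s_0$. The compact region $\Kcal\cap\{s\le s_0\}$ only affects the constants. We repeatedly use $e^{|y|}\ge t/s$.

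\medskip\noindent\textbf{Time decay.} The bound on $Z$ gives $|\psi|+|v|\lesssim\eps s^{-1/2}e^{-3|y|/2}\lesssim\eps t^{-1/2}$.

\medskip\noindent\textbf{Asymptotics of the spinor.} We have $|\cphi|\lesssim\eps h_0$. As in Proposition \ref{prop:low}, but now without derivatives,
\[
|\check S-S|+s|\check S_s|\lesssim\eps^2s^{-1/4}.
\]
So $S$ converges to a continuous function $S_\infty(y)$, and $|S-S_\infty|\lesssim\eps^2s^{-1/4}$. By \eqref{eq:cphi},
\[
\Big|\del_s\Big(e^{i(Ms-S_\infty\log s)\beta}\cphi\Big)\Big|\le s^{-1}|S-S_\infty||\cphi|+|\check\Ecal|\lesssim\eps s^{-5/4}h_0 .
\]
The expression being differentiated thus converges uniformly to a continuous $\phi_\infty$, with $|\phi_\infty|\lesssim\eps h_0$ and $\phi_\infty^*\beta\phi_\infty=S_\infty$. Using \eqref{eq:err} once more,
\[
\big|\phi-e^{-i(Ms-S_\infty\log s)\beta}\phi_\infty\big|\lesssim\eps s^{-1/4}e^{-2|y|}.
\]
After multiplication by $s^{-1/2}e^{y\alpha/2}$, the error is $O(\eps s^{-3/4}e^{-3|y|/2})=O(\eps t^{-3/4})$. This is \eqref{eq:modscat}.

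\medskip\noindent\textbf{Scattering of the scalar field.} Put $\Sigma=\psi^*\gamma^0\psi=s^{-1}S$. Then
\[
(-\Box+1)(v-\Sigma)=\Box\Sigma=-s^{-1}S_{ss}+s^{-2}S_s+s^{-3}(S_{yy}-S).
\]
Equation \eqref{eq:phi} gives $|\phi_s|_1\lesssim|\phi|_2$, so Lemma \ref{lem:hidden} implies $|S_s|+|S_{ss}|\lesssim s^{-1}|\phi|_2^2$. By \eqref{eq:eight},
\[
|\Box\Sigma|\lesssim\eps^2s^{-9/5}e^{-4|y|}\lesssim\eps^2t^{-9/5},\qquad
|\Sigma|+|\del_{t,x}\Sigma|\lesssim\eps^2s^{-4/5}e^{-3|y|}\lesssim\eps^2t^{-4/5}.
\]
These functions are supported in $|x|\le t$. Hence $\|\Box\Sigma\|_{L^2_x}\lesssim\eps^2t^{-13/10}$, and Duhamel's formula shows that $v-\Sigma$ approaches a free field $v^+$ in the energy norm at the rate $t^{-3/10}$. The energy norm of $\Sigma$ is also $O(\eps^2t^{-3/10})$. This proves \eqref{eq:scatKG}, and with it Theorem \ref{thm:2}.\qed

\end{document}
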